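# Optimal multivariate forecasts from the reconciliation of univariate forecasts

Claude

*Autonomous unpublished manuscript*

## Abstract

Forecast reconciliation lets the series in a hierarchy share information even though each is forecast by a univariate model. We determine when minimum trace (MinT) reconciliation recovers all of the forecast accuracy of a multivariate model. With AR($p$) base forecasts and generic autocovariances, the reconciled forecast equals the VAR($p$) forecast if and only if the hierarchy contains $p+1$ disjoint sets of basis series. In such hierarchies the identity also holds exactly in finite samples. No tree meets the condition, but a hierarchy formed by crossing two binary attributes meets it for $p=1$. With correctly specified ARMA base forecasts and almost every VARMA process in three or more dimensions, no finite hierarchy attains the optimal multivariate forecast. Nevertheless, the reconciled forecasts converge to it as random aggregates are added. Where the optimum is attained, the cost of making a forecast immutable is exactly a measure of Granger causality.

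*Keywords:* Forecasting, Hierarchical time series, Vector autoregression, Matroid union, Granger causality

## 1. Introduction

Sales, energy demand and national accounts are all recorded as collections of series tied together by linear constraints. Such collections are usually forecast in two steps. A univariate model supplies a base forecast of each series, and the base forecasts are then adjusted to satisfy the constraints (Athanasopoulos et al., 2024). The procedure is attractive because it avoids a multivariate model while still letting each forecast draw on the other series.

Existing theory compares the reconciled forecasts with the base forecasts. Hyndman et al. (2011) introduced least squares reconciliation, and Wickramasuriya et al. (2019) derived the MinT weights. Panagiotelis et al. (2021) and Wickramasuriya (2021) established when accuracy improves. Hollyman et al. (2021) and Zhang et al. (2022) showed how to leave chosen forecasts unchanged, and the latter asked whether properties of the time series could guide that choice. Yang et al. (2024) proved that error variances cannot increase as further linear combinations of the series are forecast and reconciled. Li, Hu and Kang (2026) select such combinations from data.

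These results do not say how close reconciliation comes to the multivariate forecast that it replaces. There is reason to expect a permanent gap. Univariate forecasts of linear combinations are determined by the symmetric parts of the autocovariance matrices, so their coefficients do not reflect which series leads which. Moreover, Nguyen et al. (2026) point out that MinT uses only the incoherences among the base forecasts, and they give an example in which it falls short.

We show that the gap can be closed, and identify when. For autoregressive base forecasts, the answer is a necessary and sufficient combinatorial condition on the hierarchy (Theorems 1 and 2). For correctly specified base forecasts, we identify the limit of the decreasing sequence of Yang et al. (2024). For almost every VARMA process it is the error variance of the optimal multivariate forecast, although no finite hierarchy reaches it (Theorem 3). To our knowledge, neither result has been obtained before.

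Section 2 fixes notation and reviews related work. Sections 3 and 4 treat the two kinds of base forecast, Section 5 works through a grouped hierarchy, and Section 6 concludes. The main proofs are in the appendices.

## 2. Related work

### 2.1 Notation

Let $b_t\in\mathbb R^m$ be stationary with mean zero and autocovariances $\Gamma_k=E[b_tb_{t-k}']$. The hierarchy is $y_t=Sb_t$, where $S$ is a real $n\times m$ matrix of rank $m$ with rows $a_1',\dots,a_n'$. We assume that no row is a multiple of another, since such a series is only a rescaled copy. A *basis* is a set of $m$ series whose rows are linearly independent. These are the valid basis sets of Zhang et al. (2022, Theorem 2).

Let $\mathcal P$ be the closed linear span of the lagged values available for forecasting $y=y_t$. Throughout, no nonzero linear combination of $b_t$ lies in $\mathcal P$. The *optimal multivariate forecast* $y^*$ is the projection of $y$ onto $\mathcal P$. The base forecasts $\hat y_i\in\mathcal P$ have errors $e=y-\hat y$, with covariance matrix $W$.

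### 2.2 Forecast reconciliation

Let the columns of $C$ span $\{c:c'S=0\}$. The MinT forecast is

$$\tilde y=\hat y-WC(C'WC)^{+}C'\hat y. \tag{1}$$

The Moore–Penrose inverse allows $W$ to be singular. Define

$$\mathcal E=\operatorname{span}\{e_1,\dots,e_n\},\qquad \mathcal D=\{c'\hat y:c'S=0\}.$$

The elements of $\mathcal D$ are the *incoherences*. Since $C'\hat y=-C'e$, equation (1) adds to $\hat y$ the regression of $e$ on $\mathcal D$. This interpretation is known; see Nguyen et al. (2026), and Li, Chen, Taylor and Mao (2026) for a related view through forecast combination.

**Lemma 1.** *We have $\tilde y=\hat y+\operatorname{Proj}_{\mathcal D}(y^*-\hat y)$ and $\dim\mathcal E=m+\dim\mathcal D$. Moreover, $\tilde y_i=y_i^*$ if and only if $y_i-y_i^*\in\mathcal E$. Otherwise $\tilde y_i$ has strictly larger mean squared error than $y_i^*$.*

*Proof.* The error $y-y^*$ is orthogonal to $\mathcal P\supset\mathcal D$, which gives the formula and the last claim. The map from $c'e$ to its coefficient $c'S$ on $b_t$ is onto $\mathbb R^m$, with kernel $\mathcal E\cap\mathcal P=\mathcal D$. Finally, $\tilde y_i=y_i^*$ exactly when $y_i^*-\hat y_i=e_i-(y_i-y_i^*)$ lies in $\mathcal D$. ∎

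Lütkepohl (1987) compares aggregated and disaggregated forecasts of VARMA processes. Neubauer and Filzmoser (2024) show that bottom-up forecasts are optimal in temporal hierarchies of aggregated ARIMA models. In that setting the bottom-level model already uses all the data, whereas here each base model uses only its own series.

### 2.3 Forecast reconciliation with immutable forecasts

Let $U$ be a subset of a basis, and put $\Omega=\operatorname{Var}(y-\tilde y)$. Zhang et al. (2022) minimize the $W^{-1}$-weighted distance from $\hat y$ over coherent forecasts that agree with $\hat y$ on $U$. With the full matrix $W$, the restricted least squares formula gives

$$\tilde y^{U}=\tilde y+\Omega_{\cdot U}\Omega_{UU}^{-1}(\hat y_U-\tilde y_U). \tag{2}$$

We take (2) as the definition when $W$ is singular.

## 3. Forecast reconciliation with autoregressive base forecasts

Fix lags $0<j_1<\dots<j_p$. Let $\hat y_i$ be the projection of $y_{i,t}$ on its own values at these lags, and let $\mathcal P$ be spanned by $b_{t-j_1},\dots,b_{t-j_p}$. The choice $j_k=k$ compares AR($p$) with VAR($p$) forecasts. Other choices cover seasonal lags and direct forecasts at longer horizons. The process need not be autoregressive.

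Write $S_A$ for the rows of $S$ indexed by $A$. The matroid union theorem of Edmonds and Nash-Williams (Oxley, 2011, Section 11.3) states that the largest number of rows covered by $p+1$ disjoint linearly independent sets is

$$\varrho_p=\min_{A\subseteq\{1,\dots,n\}}\big\{n-|A|+(p+1)\operatorname{rank}S_A\big\}. \tag{3}$$

Thus $\varrho_p=m(p+1)$ exactly when there are $p+1$ disjoint bases.

The parameter $(\Gamma_0,\dots,\Gamma_{j_p})$ ranges over the open set on which its block Toeplitz matrix is positive definite. A property is *generic* if it holds outside a proper algebraic subset, and hence almost everywhere.

**Theorem 1.** *Let $m\ge2$. For every hierarchy and every choice of $p$ lags, the following hold for generic autocovariances.*

*(a) The incoherences span $\varrho_p-m$ of the $mp$ dimensions of $\mathcal P$.*

*(b) $\tilde y=y^*$ if and only if the hierarchy contains $p+1$ disjoint bases.*

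*Proof.* See Appendix A.

The equality does not depend on knowing $W$. Given $b_1,\dots,b_T$, fit the univariate autoregressions and the vector autoregression by least squares over $t=j_p+1,\dots,T$, without intercepts. MinT(Sample) is (1) with $W$ replaced by the matrix of average products of the univariate residuals.

**Theorem 2.** *Suppose the hierarchy contains $p+1$ disjoint bases, $T\ge j_p+m(2j_p+1)$, and $(b_1,\dots,b_T)$ has a joint density. With probability one, MinT(Sample) and the fitted vector autoregression have identical coefficients on the lagged values. They therefore give identical forecasts, in and out of sample.*

*Proof.* See Appendix A.

Theorem 2 does not require stationarity. It also shows that, in these hierarchies, MinT(Sample) has all the estimation variance of an unrestricted VAR.

### 3.1 Conditions for a hierarchy to contain disjoint bases

*Trees.* A tree has $n\le2m-1$, so it never contains two disjoint bases. Generically, it cannot reproduce even a VAR(1).

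*Random components.* Suppose the bottom series are supplemented by linear combinations with independent Gaussian weights. Almost surely, every $m$ rows form a basis. Exactly $mp$ extra components are therefore necessary and sufficient.

*Grouped hierarchies.* Cross $k$ attributes with $c_1,\dots,c_k\ge2$ categories and include all marginal totals. Then $m=\prod c_l$ and $n=\prod(c_l+1)$.

**Corollary 1.** *In a fully crossed hierarchy, $\varrho_p=\min\{n,m(p+1)\}$. Generically, reconciliation reproduces the vector autoregression if and only if*

$$\prod_{l=1}^k(1+1/c_l)\ge p+1.$$

*Proof.* For one attribute, negate the row of the total. The $c+1$ rows then sum to zero and any $c$ are independent, so every permutation of them is induced by an invertible linear map. Kronecker products of these maps form a group that acts transitively on the rows of $S$, up to sign.

A uniformly random image of a basis therefore contains each row with probability $m/n$. Hence $\operatorname{rank}S_A\ge|A|m/n$, and (3) is minimized by the empty set or the full set. ∎

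## 4. Forecast reconciliation with correctly specified base forecasts

Now let $\mathcal P$ be the entire past, and let $\hat y_i$ be the best linear one-step forecast of $y_{i,t}$ from its own entire past. Suppose that $b_t$ follows the VARMA($r,q$) model

$$\Phi(L)b_t=\Theta(L)\varepsilon_t,\qquad \Phi(0)=\Theta(0)=I,\qquad \operatorname{Var}(\varepsilon_t)=\Sigma>0,$$

where $\varepsilon_t$ is white noise, and $\det\Phi$ and $\det\Theta$ have no zeros in the closed unit disc. Each $\hat y_i$ is then the forecast from the true univariate ARMA model of series $i$. "Almost every" refers to Lebesgue measure on the coefficients and $\Sigma$.

Call a sequence $a_1,a_2,\dots$ *rich* if it begins with a basis and its directions are distinct and dense in some open set of directions. Independent Gaussian weights are almost surely rich. So is a suitable enumeration of the directions with non-negative integer weights. Write $\tilde y^{(n)}$ and $\mathcal D_n$ for the reconciled forecasts and incoherences obtained from the first $n$ series.

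**Theorem 3.** *Fix $r,q\ge0$ with $r+q\ge1$.*

*(a) Let $m\ge2$ and fix a finite hierarchy. For almost every VARMA($r,q$) process, every reconciled forecast $\tilde y_i$ is strictly less accurate than $y_i^*$.*

*(b) Let $m\ge3$. For almost every VARMA($r,q$) process and every rich sequence, $\bigcup_n\mathcal D_n$ is dense in $\mathcal P$. Consequently, for every $i$,*

$$E\big(\tilde y_i^{(n)}-y_i^*\big)^2\longrightarrow0\qquad(n\to\infty).$$

*Proof.* See Appendix B for (a), and Appendices C and D for (b).

Part (b) says that the disagreements among the current univariate forecasts determine the whole history of the multivariate process.

The words "almost every" cannot be removed. Take $b_t=\rho Jb_{t-1}+\varepsilon_t$, with $0<\rho<1$, $\Sigma=I$, and $J$ antisymmetric and orthogonal. Every linear combination has the same autocorrelations, so the base forecasts are already coherent. Their mean squared error is $1+\rho^2$ times the optimum.

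Together, Theorems 1 and 3 show that improving every base forecast can worsen every reconciled forecast.

**Corollary 2.** *Let $m\ge2$, and let the hierarchy contain $p+1$ disjoint bases. For almost every VAR($p$) process, the ARMA base forecast of every series is strictly more accurate than its AR($p$) base forecast. After reconciliation, the AR($p$) forecasts are optimal and the ARMA forecasts are strictly worse for every series.*

*Proof.* See Appendix B.

### 4.1 Conditions for selecting a set of immutable forecasts

Let the *cost* of an immutable set $U$ be the increase in $\log\det$ of the error covariance matrix of a basis when $\tilde y$ is replaced by $\tilde y^U$. This does not depend on the basis. Put $\Omega^*=\operatorname{Var}(y-y^*)$.

**Corollary 3.** *In every hierarchy, the cost of $U$ is at most*

$$\log\det W_{UU}-\log\det\Omega^*_{UU}.$$

*Equality holds whenever $\tilde y=y^*$, and in the limit of Theorem 3(b). The bound is zero exactly when $\hat y_U=y_U^*$, that is, when no series in $U$ is Granger-caused by the rest of the hierarchy.*

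*Proof.* Extend $U$ to a basis $U\cup V$. Regress the MinT errors of $V$ on those of $U$, with coefficient matrix $B$ and residual $\eta$. By (2), the errors of $\tilde y^U$ on this basis are $(e_U,\,Be_U+\eta)$.

The residual $\eta$ is orthogonal to $(y-\tilde y)_U$ and to $\mathcal D$, and hence to $e_U$. The cost is therefore $\log\det W_{UU}-\log\det\Omega_{UU}$. The claims follow from $\Omega\succeq\Omega^*$ and $W_{UU}-\Omega^*_{UU}=\operatorname{Var}(y_U^*-\hat y_U)$. ∎

For a single series, the bound is Geweke's (1982) measure of causality from the other series. This provides a selection criterion of the kind sought by Zhang et al. (2022).

## 5. A grouped hierarchy: two binary attributes

Take bottom series $AX,AY,BX,BY$ and marginal totals $A,B,X,Y$. The sets $\{A,AX,B,BY\}$ and $\{X,BX,Y,AY\}$ are disjoint bases.

With AR(1) base forecasts $\hat y_i=\rho_iy_{i,t-1}$, one incoherence is

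$$\hat y_A-\hat y_{AX}-\hat y_{AY}=(\rho_A-\rho_{AX})y_{AX,t-1}+(\rho_A-\rho_{AY})y_{AY,t-1}.$$

The totals $B$, $X$ and $Y$ give three more. These four determine $b_{t-1}$ unless

$$\begin{aligned}&(\rho_A-\rho_{AX})(\rho_Y-\rho_{AY})(\rho_B-\rho_{BY})(\rho_X-\rho_{BX})\\&\qquad=(\rho_A-\rho_{AY})(\rho_Y-\rho_{BY})(\rho_B-\rho_{BX})(\rho_X-\rho_{AX}).\end{aligned}$$

Outside this exceptional case, MinT applied to eight scalar autoregressions returns all sixteen VAR(1) coefficients. By contrast, the seven-series tree in Figure 1 of Zhang et al. (2022) has the same number of bottom series but only three independent incoherences.

## 6. Conclusions

Reconciliation of univariate forecasts can be exactly as accurate as multivariate forecasting. For autoregressive base forecasts, this is decided by the number of disjoint bases in the hierarchy. For correctly specified base forecasts, it happens in the limit of many aggregates.

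Three questions remain. Theorem 3 uses population quantities and gives no rate of convergence, so it does not say how many aggregates to use with a given sample size. Its part (b) makes no claim for $m=2$. Finally, Theorem 2 concerns the sample covariance matrix, and we have not determined which regularized vector autoregression results from the shrinkage estimator.

## Appendix A. Proofs for autoregressive base forecasts

Put $j_0=0$ and $J=\{j_0,\dots,j_p\}$. Identify a linear combination of $b_{t-j_0},\dots,b_{t-j_p}$ with its coefficient vector in $\mathbb R^{p+1}\otimes\mathbb R^m$. Let $\Lambda_k=(\Gamma_k+\Gamma_k')/2$ and

$$R_J(a)=\big(a'\Lambda_{|j_k-j_l|}a\big)_{k,l=0}^p.$$

Let $\psi_J(a)$ be the first column of the adjugate of $R_J(a)$. By the normal equations, $e_i$ is a nonzero multiple of $\psi_J(a_i)\otimes a_i$. This vector is polynomial in the $\Lambda_k$.

**Proof of Theorem 1(a).** The errors indexed by $A$ span at most $(p+1)\operatorname{rank}S_A$ dimensions, so $\dim\mathcal E\le\varrho_p$.

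The matroid union rank is familiar as the generic rank of tensors $v_i\otimes a_i$ with unrestricted $v_i$ (see Whiteley, 1988). Here the $v_i$ are tied together through the $\Lambda_k$, so the lower bound needs the following claim.

*Claim. If $I_0,\dots,I_p$ are disjoint independent sets of rows, there are symmetric matrices $\Lambda_k$ for which the vectors $\psi_J(a_i)\otimes a_i$, $i\in\bigcup I_l$, are independent.*

The matrices need not be valid autocovariances, because it is enough to show that one minor is a nonzero polynomial. We use induction on $p$, over all lag sets. For $p=0$ we have $\psi_J=1$, and the claim is immediate.

For $p\ge1$, partition

$$R_J(a)=\begin{pmatrix}a'\Lambda_0a&c(a)'\\c(a)&R_1(a)\end{pmatrix},\qquad \psi_J(a)=\begin{pmatrix}\det R_1(a)\\-\operatorname{adj}R_1(a)\,c(a)\end{pmatrix}.$$

The matrix $\Lambda_{j_p}$ appears only in the last entry of $c(a)$. Reversing the rows and columns of $R_1$ gives $R_{J^-}$, where $J^-=\{j_p-j_l:1\le l\le p\}$. So the last column $\chi(a)$ of $\operatorname{adj}R_1(a)$ is $\psi_{J^-}(a)$ in reverse order.

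By induction, for generic $\Lambda_k$ the vectors $\chi(a_i)\otimes a_i$, $i\in I_0\cup\dots\cup I_{p-1}$, are independent. Generically we also have $\det R_1(a_i)\ne0$ for all $i$. Fix such a choice.

There is a symmetric matrix $\Xi$ with $a_i'\Xi a_i=0$ exactly when $i\in I_p$. To see this, suppose that $a_ka_k'=\sum_{i\in I_p}\lambda_ia_ia_i'$ for some $k\notin I_p$. The right side has rank equal to the number of nonzero $\lambda_i$. Hence $a_k$ is proportional to some $a_i$, which is excluded. A generic $\Xi$ among those vanishing on $I_p$ therefore works.

Replace $\Lambda_{j_p}$ by $\Lambda_{j_p}+\lambda\Xi$. The vectors indexed by $I_p$ are unchanged, and their first blocks $\det R_1(a_i)\,a_i$ are independent. Each other vector, divided by $-\lambda a_i'\Xi a_i$, tends to $(0,\chi(a_i))\otimes a_i$ as $\lambda\to\infty$. The limiting family is independent, so the family is independent for large $\lambda$. This proves the claim.

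Thus $\dim\mathcal E=\varrho_p$ generically, and Lemma 1 gives (a). ∎

**Proof of Theorem 1(b).** If $\varrho_p=m(p+1)$, then (a) gives $\mathcal D=\mathcal P$, so $\tilde y=y^*$.

Suppose instead that $\varrho_p<m(p+1)$. Let $\mathbf V$ be the covariance matrix of the stacked vector $(b_{t-j_k})_{k=0}^p$. The optimal forecast errors span the same space as the first block column of $\mathbf V^{-1}$.

By Lemma 1, $\tilde y=y^*$ implies that the matrix formed from the vectors $\psi_J(a_i)\otimes a_i$ and the first block column of $\operatorname{adj}\mathbf V$ has rank at most $\varrho_p$. This is an algebraic condition, so we need only show that it does not hold identically.

Assume that it does. The first block column of $\mathbf V^{-1}$ then lies in $\mathcal E$ whenever $\dim\mathcal E=\varrho_p$. Let the symmetric parts $\Lambda_k$ tend to those of unit white noise through values at which $\dim\mathcal E=\varrho_p$. Along a subsequence, $\mathcal E$ converges to a space $\mathcal E_\infty$ of dimension $\varrho_p$.

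The space $\mathcal E$ does not depend on the antisymmetric parts. So $\mathcal E_\infty$ contains the first block column of $\mathbf V^{-1}$ when $\Gamma_0=I$, $\Gamma_{j_k}=\epsilon A$ for one $k\ge1$, and all other autocovariances vanish. Here $A$ is any antisymmetric matrix and $\epsilon$ is small.

At $\epsilon=0$, this column spans block $0$. Its derivative at $\epsilon=0$ is $\pm A$ in block $k$ and zero elsewhere. Since $m\ge2$, the columns of antisymmetric matrices span $\mathbb R^m$. Hence $\mathcal E_\infty$ is the whole space, a contradiction. ∎

**Proof of Theorem 2.** Use the sample inner product in Lemma 1. It suffices that the sample Gram matrix of the stacked vector is nonsingular and that some $m(p+1)$ of the residual coefficient vectors are independent. These conditions hold wherever a certain polynomial in the data is nonzero. We therefore need only one data set satisfying them.

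Write $\ell=j_p$ and take $m\times m$ matrices $\Theta_0,\dots,\Theta_\ell$. Start the data with $\ell$ zero vectors. For each $c=1,\dots,m$, append the $c$th columns of $\Theta_0,\dots,\Theta_\ell$, followed by $\ell$ zero vectors. Pad with zeros to length $T$.

The unnormalized Gram matrix is exactly $\mathbf V$, with $\Gamma_k=\sum_l\Theta_{l+k}\Theta_l'$. The map from the $\Theta_l$ to the $\Gamma_k$ has surjective derivative at $(I,0,\dots,0)$. Its image thus contains an open set of positive definite autocovariances, and Theorem 1(a) supplies the required data set.

The two methods have the same fitted values. Since the lagged regressors are independent, they have the same coefficients. ∎

## Appendix B. Proofs for finite hierarchies

The VARMA spectral density is bounded above and away from zero. The closed span of $b_t,b_{t-1},\dots$ can therefore be identified, up to equivalence of norms, with the space $H^2$ of filters $v(z)=\sum_{k\ge0}v_kz^k$ having square-summable coefficients in $\mathbb R^m$.

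The error of series $i$ has filter $\phi_i(z)a_i$. By Kolmogorov's formula, $\phi_i(z)=\exp(-\sum_{k\ge1}\tau_{ik}z^k)$, where the $\tau_{ik}$ are the Fourier coefficients of the log spectral density of that series. These filters are real analytic in the parameters, as are the filters of the optimal errors $a_i'\Theta(L)^{-1}\Phi(L)b_t$.

The parameter set is connected: replace $z$ by $sz$ in $\Phi$ and $\Theta$, and let $s$ decrease to zero. A real analytic function of the parameters that is nonzero at one point is thus nonzero almost everywhere.

**Proof of Theorem 3(a).** Apply this observation to the Gram determinant of $e_1,\dots,e_n,y_i-y_i^*$. By Lemma 1, we need only one process for which these variables are independent.

Take $A=cc'K$, with $c\in\mathbb R^m$ and $K$ antisymmetric. Then $A^2=0$, and

$$b_t=Ab_{t-1}+\varepsilon_t=\varepsilon_t+A\varepsilon_{t-1}$$

is both a VAR(1) and a VMA(1). Each $a'b_t$ is an MA(1) with lag-one autocorrelation

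$$\rho(a)=\frac{a'A\Sigma a}{a'\Sigma a+a'A\Sigma A'a}.$$

This family of processes is invariant under changes of coordinates. Given $i\ne k$, choose coordinates in which $a_i$ and $a_k$ are the first two unit vectors. Take $\Sigma=I$ and $A=(1,1,0,\dots)'(1,-1,0,\dots)$. Then $\rho(a_i)>0>\rho(a_k)$.

The $\rho(a_i)$ are rational in $(c,K,\Sigma)$, so for generic $(c,K,\Sigma)$ they are all distinct and nonzero. The error filters are then $a_i/(1+\theta_iz)$, with distinct nonzero $\theta_i$. They have distinct poles, whereas the filter of $y_i-y_i^*$ is a nonzero polynomial. The $n+1$ filters are therefore independent. ∎

**Proof of Corollary 2.** In the preceding example, every coefficient of every $\phi_i$ is nonzero. So for almost every VAR($p$), no $\phi_i$ is a polynomial of degree at most $p$. The ARMA base forecasts are then strictly more accurate than the AR($p$) forecasts.

By the Yule–Walker equations, the VAR($p$) parameters map analytically onto the set of positive definite $(\Gamma_0,\dots,\Gamma_p)$. Theorem 1 therefore applies to almost every VAR($p$). Theorem 3(a) gives the remaining assertion. ∎

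## Appendix C. Proof for growing hierarchies

### C.1 Reduction to a functional equation

Put $x=(z+z^{-1})/2$ and $d=(m-1)r+q$. The symmetric part of

$$\operatorname{adj}\Phi(z)\,\Theta(z)\,\Sigma\,\Theta(z^{-1})'\operatorname{adj}\Phi(z^{-1})'$$

is invariant under $z\mapsto z^{-1}$. It is therefore a matrix polynomial $N(x)$ of degree at most $d$, and it is positive definite on $[-1,1]$. Let

$$G(a,x)=a'N(x)a.$$

We regard $G(a,\cdot)$ as having $d$ roots $x_1,\dots,x_d$ on the Riemann sphere.

For real $a\ne0$, no root lies in $[-1,1]$. Write $x_j=(w_j+w_j^{-1})/2$ with $|w_j|<1$, and call the $w_j$ the *inner roots*. The spectral density of $a'b_t$ is proportional to $G(a,x)/|\det\Phi(z)|^2$. Its forecast error therefore has filter

$$\frac{\det\Phi(z)}{\prod_j(1-w_jz)}\,a. \tag{4}$$

We shall prove that, along a rich sequence, these filters span a dense subspace of $H^2$.

This implies Theorem 3(b). Indeed, any element of $\mathcal P$ is then a limit of combinations of errors whose coefficients on $b_t$ tend to zero. Subtracting suitable multiples of $e_1,\dots,e_m$ moves these combinations into $\bigcup_n\mathcal D_n$ without changing the limit. Lemma 1 then gives the convergence.

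Multiplication by $\det\Phi$ is an automorphism of $H^2$, so that factor may be dropped from (4). Suppose that $h\in H^2$ is orthogonal to all the remaining filters. By continuity, on an open cone of real vectors $a$,

$$F(a):=\sum_{k\ge0}(a'h_k)H_k(w_1,\dots,w_d)=0,$$

where $H_k$ is the complete symmetric polynomial of degree $k$.

Put $u(z)=z^{d-1}h(z)$, which is holomorphic in the unit disc. The divided difference of $z^{k+d-1}$ at $w_1,\dots,w_d$ is $H_k$. Hence $F(a)$ is the divided difference of $a'u$ at these points. For distinct roots, $F(a)=0$ reads

$$\sum_{j=1}^d\frac{a'u(w_j)}{\prod_{l\ne j}(w_j-w_l)}=0. \tag{5}$$

Equivalently, there is a polynomial $\Pi_a(z)$ of degree at most $d-2$ such that

$$\Pi_a(w_j)=a'u(w_j),\qquad j=1,\dots,d. \tag{6}$$

By analyticity, these identities extend to nearby complex $a$. We must show that $u=0$.

### C.2 The case $d\ge3$

For $\sigma$ on the sphere, let $Q_\sigma=\{a\in\mathbb C^m:G(a,\sigma)=0\}$. Let $\Delta$ be the set of $a$ at which $G(a,\cdot)$ has a multiple root.

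Let $Y\subset\mathbb C^m$ be an irreducible homogeneous hypersurface. Call a root $\sigma$ at a point of $Y$ *free* if it is simple and $Y\not\subset Q_\sigma$. Let $\kappa(Y)$ be the largest number of free roots at a point of $Y$.

Simple roots persist under perturbation. Thus, given any finite set of values, a general point of $Y$ has $\kappa(Y)$ simple roots outside that set. Here "general" means outside a proper algebraic subset.

We use two conditions, which Appendix D verifies for almost every process.

- **(R1)** $N(1)$ is nonsingular and $\kappa(Q_1)=d-1$.
- **(R2)** $\kappa(Y)\ge(d-1)/2$ for every $Y$.

**Proposition 1.** *If $m\ge3$, $d\ge3$, and (R1) and (R2) hold, then $u=0$.*

The first step uses Abel's elimination method, as it is applied to functional equations in web geometry (Pirio, 2005). The later steps are in the spirit of converses to Abel's theorem (Griffiths, 1976).

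*Proof.* We first record some consequences of (R1). No $N(\sigma)$ is zero, and $\Delta\ne\mathbb C^m$. The polynomial $G$ is irreducible: since $G(\cdot,1)$ is irreducible, any factorization has a factor depending only on $x$, and that factor must be constant. So any root $x_j(a)$ can be continued, along a path avoiding any given hypersurface, into the root close to $1$ near a general point of $Q_1$.

Near such a point, that root is a local coordinate transverse to $Q_1$, and none of the other roots is constant on $Q_1$. It follows that $dw_i\wedge dw_j\not\equiv0$ for $i\ne j$.

Fix a point $a_0$ of the real cone at which the roots $x_j$ are finite and distinct.

*Step 1: $u$ continues analytically along every path avoiding some finite set.*

Let $\mathcal K$ be the field of meromorphic germs at $a_0$ that are algebraic over $\mathbb C(a)$. Consider identities of the form

$$\sum_j\sum_k C_{jk}(a)'u^{(k)}(w_j)=0,\qquad C_{jk}\in\mathcal K^m,$$

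with finitely many terms, in which the highest derivative at $w_1$ has coefficient $c(a)a$ with $c\ne0$. Equation (5) is such an identity.

To eliminate an index $j\ne1$, choose a vector field $X$ over $\mathcal K$ with $Xw_j=0$ and $Xw_1=1$. Any nonzero $g\in\mathcal K$ is annihilated by $X-(Xg)/g$. Composing such operators gives a monic differential operator in $X$ that annihilates all entries of all the $C_{jk}$ for this $j$. Applying it removes index $j$. It also preserves the form of the identity and the leading coefficient at $w_1$.

After $d-1$ eliminations, we obtain

$$a'u^{(K)}(w_1)=\sum_{k<K}C_k(a)'u^{(k)}(w_1),\qquad C_k\in\mathcal K^m. \tag{7}$$

A general level set of $w_1$ is an open piece of a nonsingular quadric cone. Since $m\ge3$, it spans $\mathbb C^m$. Choose $m$ general, linearly independent points on it. Through each, draw a transverse line and parametrize it by $w=w_1$.

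Restricting (7) to these lines and solving for $u^{(K)}$ gives a linear differential system

$$u^{(K)}(w)=\sum_{k<K}B_k(w)u^{(k)}(w)$$

with algebraic matrix coefficients. Solutions continue along all paths avoiding the finitely many poles and branch points of these coefficients. This completes Step 1.

Enlarge this finite set to a set $Z$ that contains $0,\infty,\pm1$ and is closed under $w\mapsto w^{-1}$. Let $\mathcal B$ be the union of $\Delta$ and the quadrics $Q_\sigma$ with $\sigma=(w+w^{-1})/2$, $w\in Z$. Move $a_0$ slightly so that $a_0\notin\mathcal B$.

Outside $\mathcal B$, the $2d$ roots $w_j^{\pm1}$ are distinct and avoid $Z$. So $\Pi_a$, which is the Lagrange interpolant at any $d-1$ of the nodes in (6), continues along every path outside $\mathcal B$.

Say that a branch of $\Pi$ *fits* a root $w(a)$ if $\Pi_a(w(a))=a'\bar u(w(a))$ locally, for some branch $\bar u$ of $u$. This property is preserved by continuation.

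*Step 2: every branch of $\Pi$ fits all $2d$ roots.*

The initial branch fits $w_1,\dots,w_d$. Fix $j$, and continue along a path until $x_j$ is the root close to $1$ near a general point $a^*$ of $Q_1$.

By (R1), the other $d-1$ fitted roots are holomorphic near $a^*$, distinct, and outside $Z$. They determine $\Pi$. Hence $\Pi$ is holomorphic on a full neighbourhood of $a^*$.

A small loop around $Q_1$ therefore leaves $\Pi$ unchanged, but exchanges $w_j$ and $w_j^{-1}$. So $\Pi$ also fits $w_j^{-1}$. Returning along the path proves this for the initial branch, and continuation proves it for every branch.

*Step 3: $\Pi_a$ is linear in $a$.*

Let $Y$ be a component of $\mathcal B$, and let $a^*$ be a general point of $Y$. By (R2), at least $(d-1)/2$ of the roots $x_j$ at $a^*$ are simple and do not correspond to points of $Z$. They give at least $d-1$ distinct roots $w_j^{\pm1}$ that are holomorphic near $a^*$ and avoid $Z$.

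By Step 2, each branch of $\Pi$ interpolates holomorphic data at these nodes. So each branch extends holomorphically across $Y$ near $a^*$.

The fundamental group of $\mathbb C^m\setminus\mathcal B$ is generated by conjugates of small loops around the components of $\mathcal B$. Hence $\Pi$ is single valued. It is holomorphic outside an algebraic set of codimension at least two, so it is entire by Hartogs' theorem.

Also $\Pi_{\lambda a}=\lambda\Pi_a$, by (6). Therefore $\Pi_a(z)=a'P(z)$, where $P$ is a vector polynomial of degree at most $d-2$.

*Step 4: conclusion.*

By (6), $a'(u-P)(w_1(a))=0$ near $a_0$. General level sets of $w_1$ span $\mathbb C^m$, so $u=P$. But $u$ is divisible by $z^{d-1}$, and hence $u=0$. ∎

### C.3 The case $d\le2$

**Proposition 2.** *Suppose that the $d+1$ coefficient matrices of $N$ restrict to linearly independent quadratic forms on some real plane. Then $u=0$.*

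*Proof.* The hypothesis then holds for a dense open set of planes. Those that meet the cone where $F=0$ span $\mathbb R^m$. Fix one of them, and let $a\ne0$ range over its complexification.

For real directions, $G(a,\cdot)$ has no root in $[-1,1]$. For a non-real direction, the real quadratic forms on the plane that vanish at $a$ form a one-dimensional space. Two real roots $x_1\ne x_2$ would make the restrictions of $N(x_1)$ and $N(x_2)$ dependent. A real double root would do the same for $N$ and its derivative. The hypothesis excludes both, so at most one root lies in $[-1,1]$, counting multiplicity.

The directions with such a root thus form two disjoint Jordan arcs, which are complex conjugates of each other. Their complement in the Riemann sphere is connected. The function $F$ is holomorphic over this complement, so it vanishes there.

The Hermite interpolant $\Pi_a$ of $a'u$ at the inner roots therefore has degree at most $d-2$ off the arcs. Near a point of an arc, it equals the interpolant at the $d-1$ roots that remain strictly inside the disc. So it extends holomorphically across the arcs. Being homogeneous of degree one on $\mathbb C^2\setminus\{0\}$, it has the form $a'P(z)$.

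A general point $w$ of the disc is an inner root for two independent directions $a$. Hence $a'u=a'P$ for every $a$ in the plane. Divisibility by $z^{d-1}$ gives $a'u=0$. Since these planes span $\mathbb R^m$, we have $u=0$. ∎

## Appendix D. Proof for genericity of the conditions

The coefficients of $N$ are polynomials in $(\Phi,\Theta,\Sigma)$, which we now allow to be complex. We show that the hypotheses of Proposition 1 or 2 hold outside a proper algebraic subset. The real points of such a subset have measure zero, so this completes the proof of Theorem 3(b).

Take $\Phi$, $\Theta$ and $\Sigma$ diagonal. Then $N$ is diagonal, with

$$N_{ii}=K_i\prod_{k\ne i}M_k.$$

The polynomials $K_i$ and $M_i$ may be chosen generically, of degrees $q$ and $r$ respectively.

**The case $d\le2$.** Either $r=0$, or $(m,r,q)=(3,1,0)$. In both cases, $N_{11},N_{22},N_{33}$ span the polynomials of degree at most $d$.

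Consider the plane of vectors $(s,t,s+t,0,\dots,0)'$. The forms $s^2$, $t^2$ and $(s+t)^2$ are independent, so the hypothesis of Proposition 2 holds on this plane. It is the nonvanishing of a minor, and therefore holds generically.

**The case $d\ge3$.** We verify (R1) and (R2) for the diagonal example, and then extend them to generic parameters.

*Step 1: fibres of the associated curve.* The $N_{ii}$ have no common zero, so they define a map

$$\gamma=[N_{11}:\dots:N_{mm}]:\mathbb P^1\to\mathbb P^{m-1}.$$

We claim that the fibre through $x=1$ is a single simple point, and that every fibre has degree at most $(d+1)/2$.

A divisor of degree $k$ avoiding the roots of the $M_i$ lies in one fibre only if the restrictions of the $K_i/M_i$ to it form an $m\times k$ matrix of rank one. This condition has codimension $(m-1)(k-1)$.

For $k=2$, the matrix can be varied freely through the $K_i$ if $q\ge1$, and through the $M_i$ if $q=0$. The divisors containing $x=1$ form a one-parameter family. Since $m-1>1$, generically none of them lies in a fibre. A root of $M_i$ maps to the $i$th coordinate point, which differs from $\gamma(1)$. This proves the first assertion.

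For the second assertion, the fibre over the $i$th coordinate point consists of the roots of $M_i$, and has degree $r\le d/2$. For the other fibres there are two cases.

- If $q\le1$, the fibre is contained in a fibre of some ratio $K_iM_j/(K_jM_i)$. Its degree is at most $r+q\le(d+1)/2$.
- If $q\ge2$, the matrix for $k=3$ can be varied freely through the $K_i$. Since $2(m-1)>3$, generically the fibre has degree at most $2\le(d+1)/2$.

In particular, $\gamma$ is birational onto a curve of degree $d$.

*Step 2: the conditions for the example.* The roots of $G(a,\cdot)$ are the intersections of this curve with the hyperplane whose coefficients are the squares of the entries of $a$. Coordinatewise squaring is a finite map. It therefore sends each $Y$ onto an irreducible hypersurface $Y'$ in the space of hyperplanes.

Suppose first that $Y'$ consists of all hyperplanes through a point of the curve. After the fibre over that point is removed, the linear system has no base points. By Bertini's theorem, its general member has simple roots. So $\kappa(Y)$ equals $d$ minus the degree of the fibre. This gives $\kappa(Y)\ge(d-1)/2$ and $\kappa(Q_1)=d-1$. Also, $N(1)$ is nonsingular.

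Otherwise, $Y$ lies in no $Q_\sigma$, and a general member of $Y'$ avoids the singular points of the curve. Then $\kappa(Y)=d$, unless $Y'$ is the dual variety of the curve. In that case we use a standard consequence of biduality (Gelfand et al., 1994, Chapter 1): a general tangent hyperplane of a complex projective curve that is not a line is tangent at exactly one point, with contact of order two. Hence $\kappa(Y)=d-2\ge(d-1)/2$.

Thus the example satisfies (R1) and (R2).

*Step 3: extension to generic parameters.* Condition (R1) persists under small perturbations, because simple roots do. Given (R1), any $Y$ violating (R2) is a component of $\Delta$ or of some $Q_\sigma$. Its degree is therefore at most $4d$.

Suppose that parameters converging to the example had violating hypersurfaces $Y_\nu$. Normalize their defining polynomials and pass to a convergent subsequence. Let $Y$ be an irreducible component of the limit. By Hurwitz's theorem, every point of $Y$ is a limit of points of the $Y_\nu$.

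Choose $a\in Y$ with $\kappa(Y)$ free roots, and $a_\nu\in Y_\nu$ tending to $a$. Each free root $\sigma$ at $a$ is the limit of simple roots $\sigma_\nu$ at $a_\nu$. These are free for large $\nu$, because $Y_\nu\subset Q_{\sigma_\nu}$ along a subsequence would imply $Y\subset Q_\sigma$. Hence $\kappa(Y_\nu)\ge\kappa(Y)\ge(d-1)/2$, a contradiction.

Both conditions therefore hold on a Euclidean neighbourhood of the example. Because the relevant degrees are bounded, the set where they fail is defined by a first-order formula over $\mathbb C$. It is constructible by Chevalley's theorem. A constructible set that misses a nonempty open set lies in a proper algebraic subset. ∎
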